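\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ #1}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

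\title[Temperature patches released from rest]{Universality and Type I singularities of temperature patches released from rest for the 3D viscous Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the unforced 3D viscous Boussinesq system when the fluid is initially at rest and the temperature is the characteristic function of a smooth domain diffeomorphic to a ball. We prove that such data reproduce every regular solution of the Navier-Stokes equations with arbitrary accuracy, up to scaling and a change of frame. We then prove that such a patch can develop a Type I singularity if and only if the unforced Navier-Stokes equations can. In particular, any nontrivial backward discretely self-similar solution with an $L^p$ profile yields a smooth patch that blows up under its own buoyancy.
\end{abstract}

\maketitle

\section{Introduction}

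This paper is concerned with the incompressible Boussinesq system with viscosity and without thermal diffusion. For $(t,x)\in\R_+\times\R^3$ it is given by
\begin{equation}\label{eq:B}
\begin{cases}
\partial_t v+v\cdot\nabla v-\Delta v+\nabla p=\theta e_3,\\
\Div v=0,\\
\partial_t\theta+v\cdot\nabla\theta=0,\\
(v,\theta)|_{t=0}=(v_0,\theta_0).
\end{cases}
\end{equation}
Here $v$ is the velocity, $p$ the pressure and $\theta$ the temperature. The system is a basic model of convection. It is invariant under the scaling $(v,\theta)\mapsto(\lambda v,\lambda^3\theta)(\lambda^2t,\lambda x)$, and for $\theta\equiv0$ it reduces to the unforced Navier-Stokes equations
\begin{equation}\label{eq:NS}
\partial_tV+V\cdot\nabla V-\Delta V+\nabla P=0,\qquad \Div V=0.
\end{equation}

In two dimensions, the global regularity of \eqref{eq:B} is due to Chae \cite{Cha} and to Hou and Li \cite{HL}. In three dimensions, Danchin and Paicu \cite{DP1,DP2} proved local well-posedness for rough temperatures, and global well-posedness when $\|v_0\|_{L^{3,\infty}}+\|\theta_0\|_{L^1}$ is small.

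Their theory allows for \emph{temperature patches} $\theta_0=\one_{D_0}$. The patch is carried by the flow, and one asks whether its boundary stays regular. In the plane it does so for all time \cite{DZ,GG1,CMX}. In space, the $C^{1,\gamma}$ regularity was propagated by Danchin and Zhang \cite{DZ}, the $W^{2,\infty}$ and $C^{2,\gamma}$ regularity by Gancedo and Garc\'ia-Ju\'arez \cite{GG2}, and the $C^{k,\gamma}$ regularity for all $k$ by Lazar, Li and Xue \cite{LLX}. These results hold up to the maximal time of existence $T^*$, and they give $T^*=\infty$ under a smallness condition. More recently, Miao and Yang \cite{MY} obtained global regularity at large Prandtl number.

What remains is the problem of large patches. If large initial velocities are allowed, the system contains \eqref{eq:NS} for a trivial reason. The question that is specific to convection is whether \emph{buoyancy alone} can lead to a singularity, that is, whether $T^*$ can be finite when
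\begin{equation}\label{eq:data}
v_0=0,\qquad \theta_0=\one_{D_0}.
\end{equation}
This is a thin class of data. Its only parameter is the domain, and the force is bounded, has a fixed direction and cannot be adjusted once the motion has begun.

For the Navier-Stokes equations with a smooth external force, a singularity was constructed in \cite{OAI}; see also Lei and Ren \cite{LR}. That force is not a transported scalar, so the construction does not apply to \eqref{eq:B}. For \eqref{eq:NS} itself, Alp\"oge and Buckmaster have announced a Type I blow-up through a backward discretely self-similar profile, as reported in \cite[Section 1.3]{LR}.

Our goal is to show that the data \eqref{eq:data} are as singular as the Navier-Stokes equations at the Type I level. We call \emph{smooth ball} the image of the unit ball under a $C^\infty$ diffeomorphism of $\R^3$. We say that a velocity field $v$ on $[0,T)\times\R^3$ has a \emph{Type I singularity} at time $T<\infty$ if it is unbounded and if, for some $C>0$ and $x_*\in\R^3$,
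\begin{equation}\label{eq:typeI}
|v(t,x)|\le C+\frac{C}{|x-x_*|+\sqrt{T-t}}.
\end{equation}

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}[(1)]
\item Some mild solution of the Navier-Stokes equations \eqref{eq:NS} has a Type I singularity.
\item There is a smooth ball $D_0$ such that the solution of \eqref{eq:B}, \eqref{eq:data} has $T^*<\infty$ and has a Type I singularity at time $T^*$.
\end{enumerate}
\end{theorem}

No self-similarity, symmetry or spectral property is assumed in (1). The main ingredient is the fact that patches released from rest generate all Navier-Stokes flows, at every Reynolds number.

\begin{theorem}\label{thm:univ}
Let $V\in C([0,\tau];L^6(\R^3))$ be any mild solution of \eqref{eq:NS} and let $\eps>0$. There exist a smooth ball $D_0$, numbers $\lambda,t_1>0$ and a vector $c\in\R^3$ with the following property. The solution of \eqref{eq:B}, \eqref{eq:data} satisfies $T^*>t_1+\lambda^2\tau$, and for all $t\in[0,\tau]$, with $t'=t_1+\lambda^2t$,
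\[
\lambda\big[v\big(t',\tfrac12ct'^2+\lambda x\big)-ct'\big]=V(t,x)+z(t,x)+U(t,x),
\]
where $\|z(t)\|_{L^6}\le\eps$ and $|U(t,x)|\le\eps(1+|x|)$.
\end{theorem}

Chae and Wolf \cite[Theorem 1.1]{CW} proved that a smooth solution $V\in C((-\infty,0);L^p)$ of \eqref{eq:NS}, $3\le p<\infty$, such that $V(t,x)=\lambda V(\lambda^2t,\lambda x)$ for some $\lambda>1$, satisfies $|V|\le C/(|x|+\sqrt{-t})$. Such a solution is unbounded unless it vanishes. Theorem \ref{thm:main} therefore has the following consequence.

\begin{corollary}\label{cor}
Assume that \eqref{eq:NS} has a nonzero backward discretely self-similar mild solution in $C((-\infty,0);L^p)$ for some $3\le p<\infty$. Then some smooth ball of hot fluid, released from rest, blows up in finite time. In particular, the smallness condition of \cite{DP2,DZ,GG2,LLX} cannot be removed, even when $v_0=0$.
\end{corollary}

Theorems \ref{thm:main} and \ref{thm:univ} are unconditional. We do not, however, prove that statement (1) is true. The hypothesis of Corollary \ref{cor} is of the kind announced by Alp\"oge and Buckmaster; we have not examined their proof, and no argument below uses it. By \cite{LLX}, the boundary of the patch in (2) is smooth for all $t<T^*$. What we show to blow up at $T^*$ is the velocity. Our patches are large and have a complicated shape, and we give no bound on their size.

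Theorem \ref{thm:univ} resembles the controllability results of Agrachev and Sarychev \cite{AS} and of Nersesyan and Rissel \cite{NR}. Those works use a time-dependent source, whereas we act only on the initial temperature. The difficulty is that the temperature which creates a flow travels with that flow and keeps forcing it. We must produce an arbitrary velocity field in a region where the temperature is negligible.

The first step is to show that distant temperature can impose a prescribed straining flow $A(t)x$, and then switch it off. We nest many weak Kelvin waves at widely separated scales. The waves are those of Craik and Criminale \cite{CC}, and their iteration appears in \cite{FH}. Related multi-scale mechanisms underlie \cite{BL} and the recent constructions of Euler singularities, see \cite{ABC26}. We observe that the strains contributed by the waves are Cauchy kernels evaluated along an arc in the upper half-plane. Mergelyan's theorem shows that they span a dense space, and Ekeland's principle turns this into a nonlinear statement.

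The second step uses the strain as an amplifier. A tiny temperature creates a strong shear wave and a weak cross flow. Through the lift-up effect \cite{EP}, in a slowly varying regime similar to that of \cite{CG}, their interaction produces an arbitrary field of the form $\PP(fe_3)$, where $\PP$ is the Leray projector, and viscosity then removes the wave. A general velocity field is obtained from such fields by the high-to-low frequency transfer of Bourgain and Pavlovi\'c \cite{BP}, combined with a decomposition into rank-one stresses as in Coiculescu and Palasek \cite{CP}.

To prove Theorem \ref{thm:main}, we pass to blow-up limits as in \cite{KNSS,AB}. The multiplicative ergodic theorem shows that one of these limits has only finitely many unstable directions. We correct them by Brouwer's theorem, with the shape of the patch as the parameter. The ambient flow is handled by an inner-outer decomposition, in the spirit of \cite{ABC23}.

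\smallskip
The paper is organized as follows. Section \ref{sec:pre} collects notation and auxiliary lemmas. Straining flows are constructed in Section \ref{sec:strain}, and arbitrary velocity fields in Section \ref{sec:gen}. In Section \ref{sec:patch} we pass from smooth temperatures to patches and prove Theorem \ref{thm:univ}. Section \ref{sec:blow} contains the proof of Theorem \ref{thm:main}. Lemmas \ref{lem:stab}--\ref{lem:tangent} are proved in the appendix.

\section{Preliminaries and auxiliary lemmas}\label{sec:pre}

After rotating the coordinates and multiplying $\theta$ by a constant, we may replace $e_3$ in \eqref{eq:B} by
\[
\bg=(1,0,1)^t.
\]
We do so from now on; the tilt is used in Lemma \ref{lem:lift}. By scaling, it suffices to construct patches $H\one_{D_0}$ with an arbitrary amplitude $H>0$.

We write $\|\cdot\|_r$ for the $L^r$ norm, $L^6_\sigma$ for the divergence-free fields in $L^6$, $\QQ=\Id-\PP$, and $P_k$ for the orthogonal projection on $k^\perp$. We fix $\chi\in C_c^\infty(\R^3;[0,1])$ equal to $1$ on the unit ball. The kernel of $e^{t\Delta}\PP\Div$ is bounded by $C(|x|+\sqrt t)^{-4}$. Hence, for $q\le r$,
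\begin{equation}\label{eq:oseen}
\|e^{t\Delta}\PP\Div F\|_r\le Ct^{-\frac12-\frac32(\frac1q-\frac1r)}\|F\|_q,\qquad
\big\||x|e^{t\Delta}\PP\Div F\big\|_6\le Ct^{-\frac12}\big\||x|F\big\|_6 .
\end{equation}
The second bound follows from the maximal theorem, since $|x|^6$ is an $A_6$ weight. We freely use the local well-posedness of \eqref{eq:NS} in $L^6_\sigma$ and in $L^\infty$, with continuous dependence and persistence of regularity.

\subsection{Backgrounds and their perturbations}
Let $\XX=\bigcap_{j\ge0}W^{j,6}(\R^3)$, with its Fr\'echet topology. Note that $H^\infty\subset\XX$.

\begin{definition}
A \emph{background} on $[0,T]$ is a solution $\UU=(U,\Theta)$ of the Boussinesq equations, for some pressure, such that all $x$-derivatives of $\UU$ are continuous and those of order $j\ge1$ are bounded. A sequence of backgrounds is \emph{bounded} if these bounds are uniform for each $j\ge1$. We write $\UU_n\rightrightarrows\UU$ if the sequence is bounded and converges locally uniformly on $[0,T]\times\R^3$. A background is \emph{physical} if it belongs to $C([0,T];\XX)$ and has initial data $(0,\Theta_0)$ with $\Theta_0\in C_c^\infty$.
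\end{definition}

A background may grow linearly in $x$. For $Z=(w,\vartheta)\in C([0,T];\XX)$ we consider the system
\begin{equation}\label{eq:P}
\begin{cases}
\partial_tw-\Delta w+U\cdot\nabla w=(2\QQ-\Id)(w\cdot\nabla U)-\PP\Div(w\otimes w)+\PP(\vartheta\bg)+f,\\
\partial_t\vartheta+(U+w)\cdot\nabla\vartheta=-w\cdot\nabla\Theta+h.
\end{cases}
\end{equation}
A solution with $f=0$, $h=0$ and $\Div w(0)=0$ is called a \emph{perturbation of} $\UU$. In that case $w$ stays divergence-free and $\UU+Z$ is again a background. Conversely, if $\Div w=0$ and $\UU+Z$ solves the equations with errors $(r,h)$ and an additional pressure gradient in $L^6$, then \eqref{eq:P} holds with $f=\PP r$.

\begin{lemma}\label{lem:stab}
Let $(\UU_n)$ be a bounded sequence of backgrounds on $[0,T]$, and let $Z_n$ be maximal perturbations of $\UU_n$.
\begin{enumerate}[(1)]
\item Let $Z_n'\in C([0,T];\XX)$ be uniformly bounded together with all their $x$-derivatives, and let them solve \eqref{eq:P} over $\UU_n$ with $(f_n,h_n)\to0$ in $L^1(0,T;\XX)$. If $Z_n(0)-Z_n'(0)\to0$ in $\XX$, then $Z_n$ exists on $[0,T]$ for large $n$, and $Z_n-Z_n'\to0$ in $C([0,T];\XX)$.
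\item Assume that $\UU_n\rightrightarrows\UU$, that $Z$ is a perturbation of $\UU$ on $[0,T]$ and that $Z_n(0)\to Z(0)$ in $\XX$. Then $Z_n$ exists on $[0,T]$ for large $n$, and $Z_n\to Z$ in $C([0,T];\XX)$.
\end{enumerate}
\end{lemma}

Part (2) is a joint continuity statement, so it holds uniformly for initial data in a compact subset of $\XX$. We shall use this without further comment.

\subsection{Estimates in $L^6$}

\begin{lemma}\label{lem:L6}
Let $u$ be bounded, Lipschitz in $x$ and divergence-free. If $z\in C_tL^6_\sigma$ solves
\[
\partial_tz-\Delta z+\PP(u\cdot\nabla z+z\cdot\nabla z)=\PP(f+\Div F)
\]
with $f\in L^1_tL^6$ and $F\in L^2_tL^6$, then, with an absolute constant $C$,
\[
\frac{\dd}{\dd t}\|z\|_6^2\le C\big(\|\nabla u\|_\infty\|z\|_6^2+\|z\|_6^6+\|f\|_6\|z\|_6+\|F\|_6^2\big).
\]
\end{lemma}

For $v_0=0$ and $\theta_0\in L^1\cap L^\infty$, system \eqref{eq:B} has a unique maximal solution on some interval $[0,T^*)$; see \cite{DP2} or \cite[Theorem 1.1]{LLX}. If $u$ is divergence-free and $\partial_t\sigma+u\cdot\nabla\sigma=\Div F$, then testing against functions transported by $u$ gives
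\begin{equation}\label{eq:neg}
\|\sigma(t)\|_{W^{-1,6}}\le Ce^{\int_0^t\|\nabla u\|_\infty\dd s}\Big(\|\sigma(0)\|_{W^{-1,6}}+\int_0^t\|F\|_6\dd s\Big).
\end{equation}

\begin{lemma}\label{lem:rough}
Let $v_0=0$ and $\theta_0\in L^1\cap L^\infty$.
\begin{enumerate}[(1)]
\item For $T<T^*$, the norm of $v$ in $L^\infty(0,T;W^{1,\infty})$ is bounded in terms of $T$, $\|\theta_0\|_{L^1\cap L^\infty}$ and $\sup_{[0,T]}\|v\|_6$. If $T^*<\infty$, then $\|v(t)\|_6$ is unbounded as $t\to T^*$.
\item Let $T<T^*$. If $\theta_0^n$ is bounded in $L^1\cap L^\infty$ and tends to $\theta_0$ in $W^{-1,6}$, then the corresponding solutions exist on $[0,T]$ for large $n$, and $v^n\to v$ in $C([0,T];L^6)$.
\end{enumerate}
\end{lemma}

\subsection{Useful lemmas}
Let $\mathcal F$ be a closed subset of a Banach space. A vector $d$ is \emph{tangent} to $\mathcal F$ at $s\in\mathcal F$ if $\operatorname{dist}(s+\eps d,\mathcal F)=o(\eps)$ as $\eps\downarrow0$. The set of tangent vectors at $s$ is closed.

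\begin{lemma}\label{lem:tangent}
Let $\mathcal O$ be an open convex set that meets $\mathcal F$. If the tangent vectors are dense at every point of $\mathcal F\cap\mathcal O$, then $\mathcal O\subset\mathcal F$.
\end{lemma}

The next statement follows from the multiplicative ergodic theorem of Gonz\'alez-Tokman and Quas \cite{GQ} and from \cite[Proposition 3.2]{BD}, applied to $e^{-\gamma}\mathcal L$. The exceptional values of $\gamma$ are the Lyapunov exponents.

\begin{lemma}\label{lem:MET}
Let $\mathcal T$ be a homeomorphism of a compact metric space $\Omega$, with an ergodic invariant probability measure. Let $\mathcal L$ be a norm-continuous map from $\Omega$ to the bounded operators on a separable Banach space. Assume that each $\mathcal L(\omega)$ is the sum of a compact operator and an operator of norm at most $e^\kappa$, and that the top Lyapunov exponent exceeds $\kappa$.

Then, for all $\gamma>\kappa$ outside a countable set and for almost every $\omega$, the following holds with $\mathcal L_n=\mathcal L(\mathcal T^n\omega)$. There are finite-rank projections $\Pi_n$ such that $\Pi_{n+1}\mathcal L_n=\mathcal L_n\Pi_n$, the operator $\mathcal L_n$ maps the range of $\Pi_n$ isomorphically onto that of $\Pi_{n+1}$, and for every $\eps>0$
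\[
\|\mathcal L_{n,j}(\Id-\Pi_j)\|\le C_\eps e^{\eps j+\gamma(n-j)}\quad(n\ge j\ge0),\qquad
\|\mathcal L_{n,j}\Pi_j\|\le C_\eps e^{\eps j+\gamma(n-j)}\quad(j\ge n\ge0).
\]
Here $\mathcal L_{n,j}=\mathcal L_{n-1}\cdots\mathcal L_j$ for $n\ge j$, and for $n<j$ it is the inverse of $\mathcal L_{j,n}$ between the ranges of the projections.
\end{lemma}

\section{Generation of straining flows from rest}\label{sec:strain}

In this section we fix $0<T_1<T$ and $\delta>0$, and we set
\[
|\UU|_*=\sup_{T_1\le t\le T,\ x\in\R^3}\big(|\nabla U|+|\nabla\Theta|\big).
\]
A background $\UU$ is \emph{attainable} if there are physical backgrounds $\UU_n\rightrightarrows\UU$ with $\limsup|\UU_n|_*\le3\delta$. The last condition says that, during $[T_1,T]$, the approximating flows are quiet in the whole space.

\subsection{Affine backgrounds and Kelvin waves}
The pair $(A(t)x,G(t)\cdot x)$, which we denote by $\cA=(A,G)$, is a background if and only if $\operatorname{tr}A=0$ and
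\begin{equation}\label{eq:aff}
\dot G=-A^tG,\qquad \frac{\dd}{\dd t}(A-A^t)+A^2-(A^t)^2=\bg\otimes G-G\otimes\bg.
\end{equation}
We work in the Banach space $\mathcal B$ of pairs such that $A/t$ and $G$ are continuous on $[0,T]$, with the supremum norm of $(A/t,G)$. For a background in $\mathcal B$, equations \eqref{eq:aff} show that
\begin{equation}\label{eq:sym}
G(0)=0\quad\Longrightarrow\quad G\equiv0\ \text{ and }\ A=A^t.
\end{equation}
Consider the ordinary differential equations
\begin{equation}\label{eq:kelvin}
\dot k=-A^tk,\qquad \dot b=-G\cdot a,\qquad
\dot a=-Aa+2\frac{k\cdot Aa}{|k|^2}k-\nu|k|^2a+bP_k\bg,\qquad a(0)=0,
\end{equation}
which preserve the relation $a\cdot k=0$. For $\nu=1$ we call $\mathcal W=(a,b)\sin(k\cdot x)$ a \emph{Kelvin wave} over $\cA$. Then $\cA+\mathcal W$ is a background, with an additional pressure proportional to $\cos(k\cdot x)$.

\begin{lemma}\label{lem:nest}
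Let $\cA\in\mathcal B$ be an attainable affine background with $|\cA|_*<\delta$. Let $\mathcal W_m$ be Kelvin waves over $\cA$ such that $|\mathcal W_m|_*\le2\delta$ and $\cA+\mathcal W_m\rightrightarrows\UU$. Then $\UU$ is attainable.
\end{lemma}

\begin{proof}
Fix $m$ and let $(k,a,b)$ be the parameters of $\mathcal W_m$. Let $\dot M=AM$, $M(0)=\Id$, and put
\[
\chi_R=\chi\big(M(t)^{-1}x/R\big),\qquad
Z'_R=\Big(\operatorname{curl}\Big[\chi_R\frac{k\times a}{|k|^2}\cos(k\cdot x)\Big],\ \chi_Rb\sin(k\cdot x)\Big).
\]
Then $Z_R'=\chi_R\mathcal W_m+O(1/R)$, uniformly with all derivatives. The operator $\partial_t+Ax\cdot\nabla$ annihilates $\chi_R$ and $k\cdot x$, and it maps $\nabla\chi_R$ to $-A^t\nabla\chi_R$. We multiply the pressure of the wave by $\chi_R$. Since $a\cdot k=0$, every remaining error term contains a derivative of $\chi_R$. The errors are thus $O(1/R)$ with all derivatives, on a set of volume $O(R^3)$, and hence $O(R^{-1/2})$ in $\XX$. By Lemma \ref{lem:stab}(1), the perturbation $Z_R$ of $\cA$ with data $Z'_R(0)\in\{0\}\times C_c^\infty$ equals $Z'_R+o(1)$ in $C([0,T];\XX)$ as $R\to\infty$.

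Let $\UU_n\rightrightarrows\cA$ be as in the definition of attainability. By Lemma \ref{lem:stab}(2), the perturbations $Z_{R,n}$ of $\UU_n$ with the same data converge to $Z_R$, and $\UU_n+Z_{R,n}$ is physical. As $\nabla Z_R$ vanishes at spatial infinity,
\[
\limsup_{n\to\infty}|\UU_n+Z_{R,n}|_*\le\max\big\{3\delta,\ |\cA|_*+|Z_R|_*\big\}\le3\delta
\]
for $R$ large. We now choose $R=R(m)$ and then $n=n(m)$ so large that the errors above are at most $1/m$ in $C^m$, and $\chi_R=1$, $|\UU_n-\cA|\le1/m$ for $|x|\le m$. The resulting sequence is bounded, because $(\UU_n)$ and $(\mathcal W_m)$ are, and it converges to $\UU$.
\end{proof}

For $k_0\ne0$, solve \eqref{eq:kelvin} with $\nu=0$, $k(0)=k_0$, $b(0)=1$, and define
\[
X_{k_0}(\cA)=(a\otimes k,\,bk).
\]
The map $X_{k_0}$ is continuous from $\mathcal B$ to $\mathcal B$. A direct computation shows that $\cA+cX_{k_0}(\cA)$ satisfies \eqref{eq:aff} for all $c\in\R$ if $\cA$ does. Let $\cS_0$ be the set of affine backgrounds obtained from $0$ by finitely many operations $\cA\mapsto\cA+cX_{k_0}(\cA)$, in such a way that every member of the chain satisfies $|\cA|_*<\delta$. Let $\cS$ be the closure of $\cS_0$ in $\mathcal B$.

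\begin{lemma}\label{lem:S0}
Every element of $\cS_0$ is attainable.
\end{lemma}

\begin{proof}
We argue by induction on the length of the chain. If $(k,a,b)$ solves \eqref{eq:kelvin} with $\nu=m^{-2}$, $k(0)=k_0$ and $b(0)=c$, then $\mathcal W_m=m(a,b)\sin(k\cdot x/m)$ is a Kelvin wave. As $m\to\infty$ we have $\cA+\mathcal W_m\rightrightarrows\cA+cX_{k_0}(\cA)$ and $\limsup|\mathcal W_m|_*\le|cX_{k_0}(\cA)|_*<2\delta$. Lemma \ref{lem:nest} applies.
\end{proof}

\subsection{Prescribing the strain}

\begin{proposition}\label{prop:strain}
Let $\alpha_1,\alpha_2\ge0$ be continuous functions that vanish near $t=0$ and on $[T_1,T]$. Then $(\diag(\alpha_1,\alpha_2,-\alpha_1-\alpha_2),0)\in\cS$.
\end{proposition}

\begin{proof}
Let $j\in\{1,2\}$. We identify the plane $\Sigma=\operatorname{span}(e_j,e_3)$ with $\mathbb C$ through $k\mapsto k_j+ik_3$. Let $A^0$ be diagonal with $(A^0,0)\in\cS$. For $s=s_1+is_2$ with $s/t$ continuous, set
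\[
A^s=A^0+s_1(e_j\otimes e_j-e_3\otimes e_3)+s_2(e_j\otimes e_3+e_3\otimes e_j).
\]
In the Banach space of such $s$, with norm $\sup|s|/t$, we consider the closed set and the open convex set
\[
\mathcal F=\{s:(A^s,0)\in\cS\},\qquad
\mathcal O=\big\{s:\ \inf_t\,(A^s_{jj}-A^s_{33})/t>0,\ |(A^s,0)|_*<\delta\big\}.
\]

\step{Step 1: tangent vectors.}
Let $s\in\mathcal F$ with $|(A^s,0)|_*<\delta$. Take real numbers $c_l,\lambda_l$ with $\sum c_l=\sum c_l\lambda_l=0$, and let $k_l(0)=\lambda_l+i\in\Sigma$. Apply the maps $\Id+\eps c_lX_{k_l(0)}$ successively to $(A^s,0)$. For small $\eps$ the result $(A',G')$ lies in $\cS$, and by continuity it equals
\[
(A^s,0)+\eps\sum_l c_lX_{k_l(0)}(A^s,0)+o(\eps).
\]
We have $G'(0)=\eps\sum c_lk_l(0)=0$, so $G'=0$ and $A'$ is symmetric by \eqref{eq:sym}. The normal $n$ to $\Sigma$ is an eigenvector of $A^s$. Inductively, all wave vectors remain in $\Sigma$ and no operation changes $An$. Hence $A'=A^{s'}$ for some $s'\in\mathcal F$, and $\sum c_lX_{k_l(0)}(A^s,0)$ defines a tangent vector.

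Let us compute it. Over $(A^s,0)$ we have $b=1$ and $a=P_k\eta$, where $\dot\eta=-A^s\eta+\bg$ and $\eta(0)=0$. Since $\sum c_lk_l(t)=0$,
\[
\sum_lc_l(P_{k_l}\eta)\otimes k_l=-\sum_lc_l\frac{k_l\cdot\eta}{|k_l|^2}\,k_l\otimes k_l .
\]
Let $\eta_\Sigma\in\mathbb C$ be the projection of $\eta$ on $\Sigma$. In complex notation, the traceless part of $k\otimes k$ is $k^2/2$, and $2k\cdot\eta=k\bar\eta_\Sigma+\bar k\eta_\Sigma$. The tangent vector is therefore $-\frac14\bar\eta_\Sigma\sum c_lk_l^2/\bar k_l$.

Write $k_l=\lambda_l\kappa_1+\kappa_2$, where $\kappa_1,\kappa_2$ solve $\dot k=-A^sk$ with data $1,i$. Put
\[
J=\operatorname{Im}(\bar\kappa_1\kappa_2)>0,\qquad \gamma(t)=-\bar\kappa_2/\bar\kappa_1,\qquad\text{so that}\quad \operatorname{Im}\gamma=J/|\kappa_1|^2>0.
\]
As a function of $\lambda$, the quotient $k^2/\bar k$ is the sum of an affine function and $-4J^2\bar\kappa_1^{-3}(\lambda-\gamma)^{-1}$. So the tangent vector is
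\[
\frac{J^2\bar\eta_\Sigma}{\bar\kappa_1^3}\sum_l\frac{c_l}{\lambda_l-\gamma(t)} .
\]
Divided differences of order at least $2$ are admissible choices of $(c_l,\lambda_l)$. Letting the $\lambda_l$ tend to $0$, we find that
\begin{equation}\label{eq:tang}
J^2\bar\eta_\Sigma\,\bar\kappa_1^{-3}\,\gamma^{-3}\,Q(1/\gamma)\quad\text{is tangent at $s$ for every real polynomial $Q$.}
\end{equation}

\step{Step 2: density.}
Let $s\in\mathcal F\cap\mathcal O$. Up to a positive scalar factor, the evolution $\dot k=-A^sk$ in $\Sigma$ is the area-preserving evolution generated by the traceless part of $-A^s|_\Sigma$. Along the latter,
\[
\frac{\dd}{\dd t}(k_3^2-k_j^2)=(A^s_{jj}-A^s_{33})|k|^2>0\qquad(t>0).
\]
This has two consequences. First, the cone $\{k_3\ge|k_j|\}$ is forward invariant. It contains the nonzero vector $\bg_\Sigma$, so Duhamel's formula shows that $\eta_\Sigma/t$ does not vanish on $[0,T]$.

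Second, $\gamma$ is injective. Indeed, $|\lambda\kappa_1+\kappa_2|=|\kappa_1||\lambda-\gamma|$ for real $\lambda$. If $\gamma(t)=\gamma(t')$ with $t<t'$, then the area-preserving propagator from $t$ to $t'$ is orthogonal. But an orthogonal map cannot strictly increase $k_3^2-k_j^2$ at its maximum point on the unit circle.

Thus $\Gamma=\{1/\gamma(t):t\in[0,T]\}$ is a simple $C^1$ arc in the open lower half-plane. The set $\Gamma\cup\bar\Gamma$ has empty interior and connected complement. Extend a continuous function $f$ on $\Gamma$ by $f(\bar\zeta)=\overline{f(\zeta)}$. By Mergelyan's theorem \cite[Theorem 20.5]{Rud}, it is a uniform limit of polynomials $Q$ on $\Gamma\cup\bar\Gamma$. Replacing $Q$ by $\frac12(Q(\zeta)+\overline{Q(\bar\zeta)})$, we may take them real. Hence the vectors \eqref{eq:tang} are dense. By Lemma \ref{lem:tangent}, $\mathcal O\subset\mathcal F$ as soon as $\mathcal O$ meets $\mathcal F$.

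\step{Step 3: conclusion.}
Take first $j=1$ and $A^0=0$. At $s=0$ we have $\gamma\equiv i$, $\kappa_1\equiv1$ and $\eta=t\bg$. Then \eqref{eq:tang} shows that the function $t$ is tangent, so $\mathcal O$ meets $\mathcal F$. It follows that
\[
A^0_\eps=\diag(\alpha_1+\eps t,\,0,\,-\alpha_1-\eps t)
\]
satisfies $(A^0_\eps,0)\in\cS$ for small $\eps>0$. Now take $j=2$ and $A^0=A^0_\eps$. Then $0\in\mathcal F\cap\mathcal O$ and $\alpha_2\in\mathcal O$, so $\alpha_2\in\mathcal F$. We conclude by letting $\eps\to0$.
\end{proof}

\section{Generation of an arbitrary velocity field}\label{sec:gen}

The goal of this section is the following result on smooth temperatures.

\begin{proposition}\label{prop:gen}
Let $K\subset L^6_\sigma$ be compact and let $\tau,\eps>0$. There exist $T_1,R>0$, a physical background $(U,\Theta)$ on $[0,T_1+\tau]$, and a continuous map $V\mapsto\theta_0^V$ from $K$ to the smooth functions supported in $B_R$, with the following properties. The solution $(v^V,\theta^V)$ with data $(0,\theta_0^V)$ exists on $[0,T_1]$, and
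\begin{gather}
\sup_{[T_1,T_1+\tau]}\big(|U(t,0)|+\|\nabla U\|_\infty+\|\nabla\Theta\|_\infty\big)<\eps,\label{eq:quiet}\\
\sup_{V\in K}\big(\|(v^V-U)(T_1)-V\|_6+\|(\theta^V-\Theta)(T_1)\|_6\big)<\eps.\label{eq:hit}
\end{gather}
\end{proposition}

\subsection{Reduction to a single direction}
Let $\Phi_t$ denote the local flow of \eqref{eq:NS} in $L^6_\sigma$. We call a family of real functions \emph{band-limited} if their Fourier transforms form a compact set of smooth functions supported in a common ball.

\begin{lemma}\label{lem:cascade}
Let $K\subset L^6_\sigma$ be compact and let $\eps>0$. There are $t_*>0$ and a band-limited family $(\psi^V)_{V\in K}$, depending continuously on $V$, such that
\[
\sup_{V\in K}\big\|\Phi_{t_*}\big(\PP(\partial_2^2\psi^Ve_3)\big)-V\big\|_6<\eps .
\]
\end{lemma}

\begin{proof}
\step{Step 1: one wave.}
Let $|k|=1$, $\eta=P_ke_3$, and $W_N=\PP(2Na(x)\cos(Nk\cdot x)e_3)$. We claim that, as $N\to\infty$,
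\begin{equation}\label{eq:onewave}
\Phi_{1/N}(u_0+W_N)\to u_0-\PP\Div(a^2\eta\otimes\eta)\quad\text{in }L^6,
\end{equation}
uniformly for $u_0$ in a compact subset of $L^6_\sigma$ and $a$ in a band-limited family.

Expanding the symbols at $\pm Nk$, we get
\[
W(t):=e^{t\Delta}W_N=2Ne^{-N^2t}a\cos(Nk\cdot x)\eta+W',\qquad
\|W'\|_{L^6\cap L^\infty}+\tfrac1N\|\nabla W'\|_{L^6\cap L^\infty}\le Ce^{-N^2t/2}.
\]
Since $\eta\cdot k=0$, we have $\|\nabla W\|_\infty+\|W\cdot\nabla W\|_6\le CN^2e^{-N^2t/2}$. Write the solution as $W+r$. Lemma \ref{lem:L6}, with $u=W$ and $f=-r\cdot\nabla W-W\cdot\nabla W$, shows that $r$ exists on $[0,1/N]$ and is bounded in $L^6$ uniformly in $N$.

Now use Duhamel's formula for $r(1/N)$. By \eqref{eq:oseen}, the term $r\otimes r$ contributes $O(N^{-1/4})$, and the cross terms contribute at most
\[
C\int_0^{1/N}(1/N-s)^{-1/2}Ne^{-N^2s/2}\dd s=O(N^{-1/2}).
\]
The part of $W\otimes W$ at frequencies near $\pm2Nk$ has an exponentially small contribution. The rest has bounded frequencies and equals $2N^2e^{-2N^2t}a^2\eta\otimes\eta+O(Ne^{-N^2t/2})$. Integrating in time gives \eqref{eq:onewave}.

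\step{Step 2: decomposition.}
The fields $\PP\Div S$, with $S\in C_c^\infty$ symmetric, are dense in $L^6_\sigma$, because a field in $L^{6/5}$ with zero symmetric gradient vanishes. Using a partition of unity on $K$, we may thus assume that $V=-\PP\Div S^V$, where $S^V$ depends continuously on $V$ in a finite-dimensional space.

Choose unit vectors $n_1,\dots,n_L$ forming a union of orthonormal bases, such that the $n_l\otimes n_l$ span the symmetric matrices and $n_{l,2}n_{l,3}\ne0$. Let $k_l$ be the unit vector in the direction of $P_{n_l}e_3$. Then $k_{l,2}\ne0$ and $\eta_l:=P_{k_l}e_3=n_{l,3}n_l$. Write $S^V=\sum s_ln_l\otimes n_l$ with $s_l$ linear in $S^V$, and set
\[
a_l=|n_{l,3}|^{-1}\chi(x/R)\sqrt{C+s_l},
\]
with $R$ and $C$ large. Then $\sum a_l^2\eta_l\otimes\eta_l-S^V$ is a scalar function times $\Id$. Hence $V=\sum I_l$ with $I_l=-\PP\Div(a_l^2\eta_l\otimes\eta_l)$. After a Fourier cut-off, which causes an arbitrarily small error, the $a_l$ are band-limited.

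\step{Step 3: induction.}
Let $W^l$ be the wave associated with $(a_l,k_l,N_l)$, and set
\[
u^l=W^1+\dots+W^l+I_{l+1}+\dots+I_L .
\]
By \eqref{eq:onewave}, $\Phi_{1/N_l}(u^l)\to u^{l-1}$ as $N_l\to\infty$. We choose $N_1,N_2,\dots$ successively and use the continuity of the flow. Then $\Phi_{t_*}(u^L)$ is as close to $u^0$ as we wish, with $t_*=\sum1/N_l$. Finally, $u^L=\PP(fe_3)$ with $f=\sum2N_la_l\cos(N_lk_l\cdot x)$. The Fourier support of $f$ stays away from $\{\xi_2=0\}$ if the $N_l$ are large, so $f=\partial_2^2\psi$.
\end{proof}

\subsection{Model backgrounds}
Let $M(t)=\diag(\ell_1,\ell_2,\ell_3)$ be smooth, with $\ell_i>0$, $\det M=1$ and $\ell_1,\ell_2$ nondecreasing. Let $N>0$, $b\ge0$, and put $y=M(t)^{-1}x$. Since $P_{e_1}\bg=e_3$, the pair
\begin{equation}\label{eq:model}
U=\dot MM^{-1}x+a(t)\sin(Ny_1)e_3,\qquad\Theta=b\sin(Ny_1),\qquad
\dot a=-\frac{\dot\ell_3}{\ell_3}a-\frac{N^2}{\ell_1^2}a+b,
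\end{equation}
is a background. If $a(0)=0$, it is the sum of an affine background and a Kelvin wave. It is convenient to allow jumps of $M$.

\begin{lemma}\label{lem:jump}
Assume that $M$ passes from $M_-$ to $M_+$ on $[t_0,t_0+h]$, as a fixed smooth function of $(t-t_0)/h$, and let $\Lambda=M_+M_-^{-1}$. As $h\to0$, the increment of $\ell_3a$ tends to $0$, and a perturbation with value $(w_-,\vartheta_-)$ at time $t_0$ satisfies
\begin{equation}\label{eq:jump}
(w,\vartheta)(t_0+h)\to\big(\PP[\Lambda^{-1}w_-(\Lambda^{-1}\cdot)],\ \vartheta_-(\Lambda^{-1}\cdot)\big)\quad\text{in }\XX,
\end{equation}
uniformly for $(w_-,\vartheta_-)$ in compact sets.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:model}. The time integrals of $\|\nabla^j(U,\Theta)\|_\infty$, $j\ge1$, are bounded uniformly in $h$. So the estimate \eqref{eq:Ek} of the appendix bounds $(w,\vartheta)$ in $\XX$ for small $h$. In the variable $s=(t-t_0)/h$, and with $A=(\partial_sM)M^{-1}$, system \eqref{eq:P} becomes
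\[
\partial_sw+Ax\cdot\nabla w=(2\QQ-\Id)Aw+O(h),\qquad\partial_s\vartheta+Ax\cdot\nabla\vartheta=O(h),
\]
with errors measured in $\XX$. Without the errors, the Fourier transform shows that the solution at $s=1$ is the right-hand side of \eqref{eq:jump}.
\end{proof}

By Lemmas \ref{lem:jump} and \ref{lem:stab}, we may work with a piecewise constant $M$, keeping $\ell_3a$ continuous and using the rule \eqref{eq:jump} at the jumps. The resulting evolution is approximated arbitrarily well by inserting short transition intervals. We use three phases:
\[
M_{\rm I}=\diag(\kappa,\kappa/m,m\kappa^{-2}),\qquad M_{\rm II}=\diag(\kappa,\kappa,\kappa^{-2}),\qquad M_{\rm III}=\Id,
\]
where $0<\kappa<1<m$. In the next two lemmas all functions are regarded as functions of $y$, and Sobolev norms are taken in $y$.

The first phase creates a shear wave of any amplitude from an arbitrarily weak temperature, without disturbing the perturbation.

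\begin{lemma}\label{lem:wave}
Fix $\kappa,N,b,a_0>0$. Start phase {\rm I} with $a=0$ and $(w,\vartheta)=(0,\vartheta^\sharp)$, where $\vartheta^\sharp\in H^\infty$, and let it last for the time $t_0=a_0/(bm)$. As $m\to\infty$, the state just after the jump to $M_{\rm II}$ satisfies
\[
a\to a_0,\qquad(w,\vartheta)\to(0,\vartheta^\sharp)\quad\text{in }H^\infty,
\]
uniformly for $\vartheta^\sharp$ in compact sets.
\end{lemma}

\begin{proof}
During phase I we have $a(t)=bt+O(t^2)$, and the jump multiplies $a$ by $m$. This gives the first limit. Since $\nabla_x=(\kappa^{-1}\partial_1,m\kappa^{-1}\partial_2,\kappa^2m^{-1}\partial_3)$, the usual energy estimates give, for $j\ge3$,
\begin{align*}
\frac{\dd}{\dd t}\|w\|_{H^j}&\le C(1+m\|w\|_{H^j})\|w\|_{H^j}+C\|\vartheta\|_{H^j},\\
\frac{\dd}{\dd t}\|\vartheta\|_{H^j}&\le C(1+m\|w\|_{H^j})\|\vartheta\|_{H^j}+C\|w\|_{H^j}.
\end{align*}
As $t_0=O(1/m)$, a continuity argument yields $\|w\|_{H^j}\le C/m$ and $\|\vartheta\|_{H^j}\le C$ on $[0,t_0]$. By the equations, $\vartheta-\vartheta^\sharp$ and all transport and stretching terms in the equation for $w$ are then $O(1/m)$ in $H^{j-1}$. Thus
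\[
m\,w(t_0)=m\int_0^{t_0}e^{s\Delta_x}\PP_x(\vartheta^\sharp\bg)\dd s+O(1/m).
\]
The symbol of $m\int_0^{t_0}e^{s\Delta_x}\dd s$ is at most $\min\{a_0/b,\ \kappa^2/(m\xi_2^2)\}$. By dominated convergence, $m\,w(t_0)\to0$ in $H^\infty$. The jump multiplies the components of $w$ by at most $m$ and then applies an orthogonal projection, so the lemma follows.
\end{proof}

\subsection{Amplification by the lift-up effect}
For large $N$ we set
\[
\delta_N=e^{-N^{1/4}},\qquad\mu=\kappa^3=e^{-N^{1/2}},\qquad B=4N^5/\delta_N.
\]

\begin{lemma}\label{lem:lift}
Let $\psi$ range over a band-limited family. Start phase {\rm II} with
\[
b=0,\qquad a=B/\kappa,\qquad w=0,\qquad\vartheta=\vartheta^\sharp:=\delta_N\psi(y)\cos(Ny_1),
\]
and let it last for the time $\kappa^2/N$. As $N\to\infty$, the state just after the jump to $M_{\rm III}$ satisfies, uniformly in $\psi$,
\[
N^ja\to0\ \text{ for all }j,\qquad (w,\vartheta)\to\big(\PP(\partial_2^2\psi\,e_3),0\big)\quad\text{in }H^\infty .
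\]
\end{lemma}

\begin{proof}
We denote by $\mathsf P$ any quantity bounded by $Ce^{CN^{1/4}}$. Note that $\mu\mathsf P\to0$ and $\mu^{-1}\mathsf Pe^{-N}\to0$. Put
\[
t=\kappa^2s,\qquad w=\kappa^2u,\qquad\nabla_\mu=(\partial_1,\partial_2,\mu\partial_3),\qquad S=Be^{-N^2s}\sin(Ny_1).
\]
The background velocity is $\kappa^{-1}Se_3$. After the jump its amplitude is $\mu^{-1}Be^{-N}$, which proves the first claim. On $0\le s\le1/N$, with $\Delta_\mu$, $\PP_\mu$, $\QQ_\mu$ built on $\nabla_\mu$, we have $\nabla_\mu\cdot u=0$ and
\begin{gather*}
\partial_su-\Delta_\mu u+\PP_\mu\big[u_1\partial_1S\,e_3+\mu S\partial_3u+\mu\,u\cdot\nabla_\mu u\big]=\PP_\mu(\vartheta\bg),\\
\partial_s\vartheta+\mu S\partial_3\vartheta+\mu\,u\cdot\nabla_\mu\vartheta=0.
\end{gather*}
Since $u_1\partial_1S=\nabla_\mu\cdot(Su)$, the pressure generated by the first term in the bracket is also small:
\[
\QQ_\mu(u_1\partial_1S\,e_3)=\mu\,\partial_3\QQ_\mu(Su).
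\]
The system therefore has the form
\begin{equation}\label{eq:tri}
\partial_su-\Delta_\mu u+u_1\partial_1S\,e_3=\PP_\mu(\vartheta\bg)+\mu\mathcal N_1,\qquad\partial_s\vartheta=\mu\mathcal N_2 .
\end{equation}
Here $\mathcal N_1,\mathcal N_2$ are sums of terms $m(D)\partial_i(f_1f_2)$, with uniformly bounded symbols $m$, with $f_1\in\{S,u_1,u_2,u_3\}$ and with $f_2\in\{u_1,u_2,u_3,\vartheta\}$.

\step{Step 1: an analytic bound.}
Let $\|f\|_{\rho,j}=\|e^{\rho|D|}f\|_{H^j}$, with $\rho=2/N-s\in[1/N,2/N]$. Multiplication by $S$ or $\partial_1S$ shifts frequencies by $N$, so it has norm at most $\mathsf P$ in these spaces. We also have the product estimate
\[
\|f_1f_2\|_{\rho,5/2}\le C\big(\|f_1\|_{\rho,2}\|f_2\|_{\rho,5/2}+\|f_1\|_{\rho,5/2}\|f_2\|_{\rho,2}\big).
\]
Set $Y=(\vartheta,u_1,u_2,u_3/(BN^3))$. In these unknowns the term $u_1\partial_1S\,e_3$ is a uniformly bounded operator for $\|\cdot\|_{\rho,2}$. Using $\dot\rho=-1$, we get from \eqref{eq:tri}
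\[
\frac12\frac{\dd}{\dd s}\|Y\|_{\rho,2}^2+\|Y\|_{\rho,5/2}^2\le C\|Y\|_{\rho,2}^2+\mu\mathsf P\big(1+\|Y\|_{\rho,2}\big)\|Y\|_{\rho,5/2}^2 .
\]
Initially $\|Y\|_{\rho,2}\le CN^2\delta_N\le1$. Hence $\|Y\|_{\rho,2}\le C$ on $[0,1/N]$ for large $N$. Applied to Galerkin approximations, this estimate also gives the existence of the solution. Since $\rho\ge1/N$, each Sobolev norm of $u,\vartheta,\mathcal N_1,\mathcal N_2$ is at most $\mathsf P$.

\step{Step 2: the linear system.}
The linear part of \eqref{eq:tri} is triangular, so its propagator has norm at most $\mathsf P$ on each $H^j$. We may thus drop $\mu\mathcal N_1$ and $\mu\mathcal N_2$, with an error $\mu\mathsf P$. The resulting solution has bounded frequencies in $y_3$, and $\vartheta^\sharp$ has frequencies $|\xi_1|\ge N/2$. So we may also set $\mu=0$ in $\Delta_\mu$ and $\PP_\mu$, with the same error. With $\Delta_0=\partial_1^2+\partial_2^2$, we are left with $\vartheta=\vartheta^\sharp$ and
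\[
\partial_su_1-\Delta_0u_1=\partial_2^2\Delta_0^{-1}\vartheta^\sharp,\qquad
\partial_su_3-\Delta_0u_3=\vartheta^\sharp-u_1\partial_1S .
\]
The source in the first equation comes from the first component of $\bg$. Solving this equation, we find
\[
u_1=-\frac{\delta_N}{2N^4}\sum_\pm e^{\pm iNy_1}\Big[(1-e^{-N^2s})\partial_2^2\psi+r_\pm(s)\Big],
\]
where $r_\pm$ has Fourier support in that of $\psi$ and $\|r_\pm\|_2\le C/N$. As $B\delta_N=4N^5$, the low-frequency part of $-u_1\partial_1S$ is
\[
2N^2e^{-N^2s}\big[(1-e^{-N^2s})\partial_2^2\psi+O(1/N)\big].
\]
Its contribution to $u_3(1/N)$ is $\partial_2^2\psi+O(1/N)$. The part at frequencies near $\pm2Ne_1$ contributes at most $\mathsf Pe^{-N}$, and $\vartheta^\sharp\to0$ in $H^\infty$. Hence $u_3(1/N)\to\partial_2^2\psi$ and $\vartheta(1/N)\to0$ in $H^\infty$. By \eqref{eq:jump}, after the jump $w=\PP(\mu u_1,\mu u_2,u_3)$, and the lemma follows.
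\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gen}]
Let $\delta=\eps/10$. Take $t_*$ and $\psi^V$ from Lemma \ref{lem:cascade}, and let phase III last for the time $t_*$. We then choose the remaining parameters in the following order: $N$ large (Lemma \ref{lem:lift}), $b>0$ small, $m$ large (Lemma \ref{lem:wave} with $a_0=B/\kappa$), the transition intervals short (Lemma \ref{lem:jump}), and finally a large radius at which the initial temperature perturbation is cut off. At each stage, Lemma \ref{lem:stab}(2) propagates the closeness through the later phases. In particular, the background in phase III tends to zero, so the perturbation follows the Navier-Stokes flow of $\PP(\partial_2^2\psi^Ve_3)$.

Let $T_1$ be the end of phase III, let $T=T_1+\tau$, and keep $M=\Id$ after $T_1$. We have obtained a background $\mathcal M$ of the form \eqref{eq:model}, with $a(0)=0$ and $|\mathcal M|_*<\delta$. We have also obtained functions $\vartheta_0^V\in C_c^\infty$, continuous in $V$ and with a common support, such that the perturbations of $\mathcal M$ with data $(0,\vartheta_0^V)$ satisfy
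\begin{equation}\label{eq:modelhit}
\sup_{V\in K}\big(\|w(T_1)-V\|_6+\|\vartheta(T_1)\|_6\big)<\eps .
\end{equation}

By Proposition \ref{prop:strain}, there are $\cA_n\in\cS_0$ converging to $(\dot MM^{-1},0)$ in $\mathcal B$. Let $\mathcal W_n$ be the Kelvin wave over $\cA_n$ with the same initial values as the wave in $\mathcal M$. Then $\cA_n+\mathcal W_n\rightrightarrows\mathcal M$, and for large $n$ we have $|\mathcal W_n|_*<2\delta$. By Lemma \ref{lem:stab}(2), we can fix $n$ so that \eqref{eq:modelhit} holds over $\cA_n+\mathcal W_n$.

This background is attainable, by Lemmas \ref{lem:S0} and \ref{lem:nest}, and its velocity vanishes at $x=0$. Using Lemma \ref{lem:stab}(2) once more, we find a physical background $(U,\Theta)$ for which \eqref{eq:quiet} and \eqref{eq:modelhit} hold. We take $\theta_0^V=\Theta(0)+\vartheta_0^V$.
\end{proof}

\section{Passage to temperature patches}\label{sec:patch}

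By a \emph{moving frame} we mean the change of unknowns
\[
(v,\theta)\mapsto\big(v(t,x+\tfrac12ct^2)-ct,\ \theta(t,x+\tfrac12ct^2)\big),\qquad c\in\R^3.
\]
It maps backgrounds to backgrounds and leaves the form of \eqref{eq:P} unchanged.

\begin{proposition}\label{prop:patch}
Let $K\subset L^6_\sigma$ be compact and let $\tau,\eps>0$. There exist $T_1,H_1,C_1>0$, a moving frame, a physical background $(U,\Theta)$ on $[0,T_1+\tau]$ written in this frame, a sequence $\eps_m\to0$, and smooth balls $D_m^V$ such that $V\mapsto\one_{D_m^V}$ is continuous from $K$ to $L^1$, with the following properties.

For large $m$ and all $V\in K$, the solution with data $(0,H_1\one_{D_m^V})$ exists on $[0,T_1]$. As long as it exists in $[T_1,T_1+\tau]$, the difference $w=v-U$, written in the moving frame, satisfies
\begin{equation}\label{eq:w}
\partial_tw-\Delta w+\PP(U\cdot\nabla w+w\cdot\nabla U+w\cdot\nabla w)=\PP\big((\vartheta+\sigma)\bg\big),
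\end{equation}
where
\begin{enumerate}[(a)]
\item $|U(t,0)|+\|\nabla U(t)\|_\infty\le\eps$ and $\|w(T_1)-V\|_6\le\eps$;
\item $\|\vartheta(t)\|_6\le\eps\big(1+\int_{T_1}^t\|w\|_6\dd s\big)$;
\item $\|\sigma(t)\|_6\le C_1$, and if $\sup_{[T_1,t]}\|w\|_6\le\Lambda$, then $\|\sigma(t)\|_{W^{-1,6}}\le C(\Lambda)\eps_m$, with $C(\Lambda)$ independent of $m$ and $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start from Proposition \ref{prop:gen}.

\step{Step 1: nonnegative temperatures.}
Fix $H>2\sup_V\|\theta_0^V\|_\infty$. For large $L$, the pair
\[
\big(Ht\,\PP(\chi\bg)(x/L),\ H\chi(x/L)\big)
\]
solves the equations with errors $O(L^{-1/2})$ in $\XX$. By Lemma \ref{lem:stab}(1), it differs by $o(1)$ from the physical background $\mathcal H_L$ with the same data. Take the moving frame with $c=H\PP(\chi\bg)(0)$. In this frame $\mathcal H_L\rightrightarrows(0,H)$, and $\nabla\mathcal H_L\to0$ uniformly.

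Over the background $(0,H)$, system \eqref{eq:P} is the Boussinesq system itself. By Lemma \ref{lem:stab}(2), adding $H\chi(x/L)$ to the data $\Theta(0)$ and $\theta_0^V$ changes the corresponding solutions, in the moving frame, by $\mathcal H_L+o(1)$. So \eqref{eq:quiet} and \eqref{eq:hit} remain true in that frame if $L$ is large. We keep the same notation for the new solutions. Now $0\le\theta_0^V\le3H/2$, and $\theta_0^V$ is at least $H/2$ on $B_R$ and is independent of $V$ outside $B_R$.

\step{Step 2: the domains.}
Let $H_1=1000H$ and tile $\R^3$ by cubes $Q$ of side $1/m$ and center $x_Q$. In each cube where $\theta_0^V(x_Q)>0$, place the ball $B_Q^V$ of center $x_Q$ and volume $|Q|\theta_0^V(x_Q)/H_1$. Its radius is less than $1/(10m)$.

Fix $V_*\in K$. Join the finitely many balls $B_Q^{V_*}$ by thin tubes along a tree, and smooth the junctions. This gives a smooth ball $D_m^*$, contained in a ball independent of $m$, which differs from $\bigcup_Q B_Q^{V_*}$ by a set of volume at most $1/m$.

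The radii of $B_Q^V$ and $B_Q^{V_*}$ have a ratio between $3^{-1/3}$ and $3^{1/3}$. Hence there are diffeomorphisms $\Psi^V$, continuous in $V$ and with Jacobian bounded by an absolute constant, that are radial in each cube, equal to the identity near its boundary, and map $B_Q^{V_*}$ onto $B_Q^V$. Set $D_m^V=\Psi^V(D_m^*)$. By Poincar\'e's inequality on the cubes,
\[
\eps_m:=\sup_{V\in K}\|H_1\one_{D_m^V}-\theta_0^V\|_{W^{-1,6}}\to0 .
\]

\step{Step 3: the estimates.}
By Lemma \ref{lem:rough}(2) and the compactness of $K$, the patch solution exists on $[0,T_1]$ for large $m$, and $v-v^V\to0$ in $C([0,T_1];L^6)$ uniformly in $V$. This gives (a).

Let $\tilde\theta$ be the function $\theta_0^V$ transported by $v$, and put $\vartheta=\tilde\theta-\Theta$, $\sigma=\theta-\tilde\theta$. The difference $\tilde\theta-\theta^V$ is transported by $v$ with source $-(v-v^V)\cdot\nabla\theta^V$, so it tends to $0$ in $L^6$ at time $T_1$. Afterwards $\vartheta$ is transported with source $-w\cdot\nabla\Theta$. Together with \eqref{eq:quiet} and \eqref{eq:hit}, this gives (b). Finally, $\sigma$ is transported by $v$ without source, and (c) follows from \eqref{eq:neg} and Lemma \ref{lem:rough}(1).
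\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
By continuous dependence, we may assume that $V(0)\in C_c^\infty$. Then $V$ is bounded, and \eqref{eq:oseen} gives $(1+|x|)V\in L^\infty(0,\tau;L^6)$. Apply Proposition \ref{prop:patch} with $K=\{V(0)\}$ and a small parameter $\eps'$, and shift time so that $T_1=0$. The difference $z=w-V$ satisfies the equation of Lemma \ref{lem:L6} with $u=U$ and right-hand side
\[
\PP\big[-w\cdot\nabla U-\Div(V\otimes U+V\otimes z+z\otimes V)+(\vartheta+\sigma)\bg\big].
\]
As long as $\|z\|_6\le1$, properties (a)--(c) and Gr\"onwall's inequality give $\|z\|_6\le C\eps'$ for $m$ large, where $C$ depends only on $V$ and $\tau$. If $\eps'$ is small, this bound and Lemma \ref{lem:rough}(1) show that the solution exists on $[0,\tau]$. Rescaling the amplitude of the patch to $1$ ends the proof.
\end{proof}

\section{Type I singularities}\label{sec:blow}

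\subsection{Blow-up limits}
Given $c_0,C_0>0$, let $\Omega$ be the set of mild solutions of \eqref{eq:NS} on $(-\infty,0)\times\R^3$ such that
\begin{equation}\label{eq:Omega}
|V(t,x)|\le\frac{C_0}{|x|+\sqrt{-t}},\qquad\|V(t)\|_\infty\ge\frac{c_0}{\sqrt{-t}}\qquad\text{for all }t<0 .
\end{equation}
By interior regularity (see for instance \cite[Section 3]{CW}), these solutions satisfy
\begin{equation}\label{eq:gradV}
|\nabla V(t,x)|\le C(|x|+\sqrt{-t})^{-2}.
\end{equation}
Bounded mild solutions are locally precompact, and their limits are mild \cite{KNSS}. The lower bound in \eqref{eq:Omega} passes to the limit because the supremum is attained in $|x|\le(C_0/c_0)\sqrt{-t}$. Hence $\Omega$ is compact for locally uniform convergence, and it is invariant under scaling. By compactness and scaling,
\begin{equation}\label{eq:lower}
c|t|^{-1/4}\le\|V(t)\|_6\le C|t|^{-1/4},\qquad\|\partial_1V(t)\|_6\ge c|t|^{-3/4}\qquad(V\in\Omega).
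\end{equation}

\begin{lemma}\label{lem:limit}
Each of the statements (1) and (2) of Theorem \ref{thm:main} implies that $\Omega\ne\emptyset$ for some $c_0,C_0$.
\end{lemma}

\begin{proof}
Let $v$ be the singular solution, with $\theta=0$ in case (1). Since $\|\theta(t)\|_6$ is constant, the local theory in $L^\infty$ gives Leray's bound $\|v(t)\|_\infty\ge c_0(T-t)^{-1/2}$ for $t$ close to $T$. The fields $\lambda v(T+\lambda^2t,x_*+\lambda x)$ solve the Navier-Stokes equations with a force of size $O(\lambda^{5/2})$ in $L^6$. By \eqref{eq:typeI}, a subsequence converges as $\lambda\to0$ to a mild solution that satisfies the upper bound in \eqref{eq:Omega}. The lower bound passes to the limit as above.
\end{proof}

If $\Omega\ne\emptyset$, then (1) holds after a translation in time. It remains to show that $\Omega\ne\emptyset$ implies (2).

\subsection{The linearized problem}
For $V\in\Omega$ and $z$ in the space $C_b([-1,0);L^6)$ of bounded continuous functions, consider
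\begin{equation}\label{eq:inner}
\partial_t\varphi-\Delta\varphi+\PP\Div\big(V\otimes(\varphi+z)+(\varphi+z)\otimes V\big)=0,\qquad\varphi(-1)=\zeta .
\end{equation}

\begin{lemma}\label{lem:inner}
Assume that $\Omega\ne\emptyset$. There exist $V\in\Omega$, $\beta\in(\frac18,\frac14)$, a finite-dimensional space $E$ of divergence-free fields in $C_c^\infty$, and a linear map $\Xi:C_b([-1,0);L^6)\to E$, with the following properties. If $\sup_t\|z\|_6\le\rho$, then $|\Xi z|\le C\rho$, and the solution of \eqref{eq:inner} with $\zeta=\Xi z$ satisfies
\begin{equation}\label{eq:phi}
\|\varphi(t)\|_6\le C\rho|t|^{\beta-1/4},\qquad\|\varphi(t)\|_\infty\le C\rho|t|^{\beta-1/2},\qquad\big\||x|\varphi(t)\big\|_6\le C\rho .
\end{equation}
Moreover, $\Xi$ is continuous under bounded convergence that is locally uniform in time.
\end{lemma}

\begin{proof}
Define a homeomorphism of $\Omega$ by $(\mathcal TV)(t,x)=e^{-1/2}V(t/e,x/\sqrt e)$, and fix an ergodic invariant probability measure. For $\zeta\in L^6_\sigma$, solve \eqref{eq:inner} with $z=0$ and set
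\[
\mathcal L(V)\zeta=e^{-1/2}\varphi(-1/e,\cdot/\sqrt e).
\]
By \eqref{eq:Omega}, convergence in $\Omega$ is uniform on $[-1,-1/e]\times\R^3$, so $\mathcal L$ is norm-continuous. In Duhamel's formula, the heat flow contributes to $\mathcal L(V)$ an operator of norm at most $e^{-1/4}$. The integral term is bounded in $W^{1/2,6}$ and, by \eqref{eq:oseen} and \eqref{eq:Omega}, in $L^6(|x|^6\dd x)$. It is therefore compact. Since $\partial_1V$ solves the homogeneous equation, \eqref{eq:lower} shows that the top Lyapunov exponent is at least $1/2$. We may thus apply Lemma \ref{lem:MET} with $\kappa=-\frac14$ and some $\gamma=-\beta\in(-\frac14,-\frac18)$. This selects $V$.

Let $\varphi$ solve \eqref{eq:inner}, and put $\varphi_n=e^{-n/2}\varphi(-e^{-n},e^{-n/2}\cdot)$. Then $\|\varphi_n\|_6=e^{-n/4}\|\varphi(-e^{-n})\|_6$ and
\[
\varphi_{n+1}=\mathcal L_n\varphi_n+f_n,\qquad\|f_n\|_6\le Ce^{-n/4}\sup_{[-e^{-n},-e^{-n-1}]}\|z\|_6,
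\]
with $f_n$ linear in $z$. By density, we can choose $E$ so that $\Pi_0$ maps $E$ isomorphically onto its range. Define $\Xi z\in E$ by
\[
\Pi_0\Xi z=-\sum_{j\ge0}\mathcal L_{0,j+1}\Pi_{j+1}f_j .
\]
For $\zeta=\Xi z$ we then have
\[
\varphi_n=\mathcal L_{n,0}(\Id-\Pi_0)\zeta+\sum_{j<n}\mathcal L_{n,j+1}(\Id-\Pi_{j+1})f_j-\sum_{j\ge n}\mathcal L_{n,j+1}\Pi_{j+1}f_j .
\]
Take $\eps<\frac14-\beta$ in Lemma \ref{lem:MET}. All the series converge geometrically. This gives $|\Xi z|\le C\rho$, the continuity of $\Xi$, and $\|\varphi_n\|_6\le C\rho e^{-\beta n}$. The first bound in \eqref{eq:phi} follows. The second follows from \eqref{eq:oseen} and Duhamel's formula on $[\max(2t,-1),t]$. Finally, $|x||V|\le C_0$, so \eqref{eq:oseen} gives
\[
\big\||x|\varphi(t)\big\|_6\le C|\zeta|+C\int_{-1}^t(t-s)^{-1/2}\|\varphi+z\|_6\dd s\le C\rho .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
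Take $V,\beta,E,\Xi$ from Lemma \ref{lem:inner}, and let $\mathbb B$ be the closed unit ball of $E$. We apply Proposition \ref{prop:patch} with
\[
K=\{V(-1)+\zeta:\zeta\in\mathbb B\},\qquad\tau=1,
\]
and we shift time so that $T_1=-1$. The parameters are chosen in the order $\rho\ll1$, $\eps\ll\rho$, $m\gg1$. In Steps 1 and 2, the constants $C$ depend only on the objects given by Lemma \ref{lem:inner}.

\step{Step 1: choice of the patch.}
For $\zeta\in\mathbb B$, let $w_\zeta$ be given by Proposition \ref{prop:patch}. It is defined on $[-1,T_\zeta)$, where $T_\zeta$ is the minimum of $0$ and the maximal time of existence. Define $\varphi_\zeta$ and $z_\zeta$ by
\begin{gather*}
\partial_t\varphi_\zeta-\Delta\varphi_\zeta=-\PP\Div\big(V\otimes(w_\zeta-V)+(w_\zeta-V)\otimes V\big),\qquad\varphi_\zeta(-1)=\zeta,\\
z_\zeta=w_\zeta-V-\varphi_\zeta .
\end{gather*}
Thus $\varphi_\zeta$ solves \eqref{eq:inner} with $z=z_\zeta$, and $\|z_\zeta(-1)\|_6\le\eps$. Let $n_\zeta(t)=\sup_{[-1,t]}\|z_\zeta\|_6$. If $T_\zeta<0$, then $n_\zeta(t)\to\infty$ as $t\to T_\zeta$. Otherwise \eqref{eq:inner} would bound $\varphi_\zeta$, and hence $w_\zeta$, in $L^6$, contradicting Lemma \ref{lem:rough}(1).

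Let $\phi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
\tilde z_\zeta(t)=\phi\big(n_\zeta(t)/\rho\big)z_\zeta(t),
\]
extended by zero for $t\ge T_\zeta$. Then $\tilde z_\zeta\in C_b([-1,0);L^6)$ has norm at most $2\rho$. By Lemma \ref{lem:rough}(2), it depends continuously on $\zeta$, locally uniformly in time. For small $\rho$, the map $\zeta\mapsto\Xi\tilde z_\zeta$ is therefore continuous from $\mathbb B$ to itself. By Brouwer's theorem it has a fixed point $\zeta$. We fix this point and drop the subscript.

\step{Step 2: the cut-off is never active.}
Suppose that there is a first time $t_*<T_\zeta$ at which $n(t_*)=\rho$. On $[-1,t_*]$ we have $z=\tilde z$, so $\varphi$ satisfies \eqref{eq:phi} there. In particular $\|w\|_6\le C|t|^{-1/4}$. Subtracting \eqref{eq:NS} and \eqref{eq:inner} from \eqref{eq:w}, we obtain
\[
\partial_tz-\Delta z+\PP(U\cdot\nabla z+z\cdot\nabla z)=\PP(f+\Div F+\sigma\bg),
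\]
where
\[
f=\vartheta\bg-U\cdot\nabla V-w\cdot\nabla U,\qquad
F=-\varphi\otimes U-\varphi\otimes\varphi-\varphi\otimes z-z\otimes\varphi .
\]
Since $|U|\le\eps(1+|x|)$, property (b) and \eqref{eq:gradV} give $\|f\|_6\le C\eps|t|^{-3/4}$. By \eqref{eq:phi},
\[
\|F\|_6\le C\eps|t|^{-1/4}+C\rho^2|t|^{2\beta-3/4}+C\rho^2|t|^{\beta-1/2}.
\]
As $\beta>\frac18$, we get $\int\|f\|_6\dd t\le C\eps$ and $\int\|F\|_6^2\dd t\le C(\eps^2+\rho^4)$.

To treat $\sigma$, let $\tau_0=\min\{1,\eps/C_1\}$. The integral of $\|\sigma\|_6$ over the times $t\ge-\tau_0$ is at most $\eps$. For $t\le-\tau_0$ we have $\|w\|_6\le C\tau_0^{-1/4}$. So property (c) gives $\|\sigma(t)\|_{W^{-1,6}}\le\eps$ there, once $m$ is large. This choice of $m$ does not depend on $\zeta$. Hence $\sigma\bg$ can be included in $f+\Div F$ without changing the two bounds. Lemma \ref{lem:L6} now yields
\[
n(t_*)^2\le C(\eps\rho+\rho^4)<\rho^2,
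\]
which is a contradiction.

It follows that $T_\zeta=0$, and that $r=w-V=\varphi+z$ satisfies
\begin{equation}\label{eq:r6}
\|r(t)\|_6\le C|t|^{\beta-1/4}\qquad\text{for all }t\in[-1,0).
\end{equation}
By \eqref{eq:lower}, $\|w(t)\|_6\to\infty$ as $t\to0$. Thus the maximal time of existence of the patch solution is exactly $t=0$. The velocity is unbounded, since its energy remains finite.

\step{Step 3: the Type I bound.}
The constants may now depend on the solution. The background $U$ is bounded, and $\theta-\Theta$ is bounded in $L^6$. We have
\[
\partial_tr-\Delta r=-\PP\Div G+\PP\big((\theta-\Theta)\bg\big),\qquad
|G|\le C\big(1+|V|+|r|\big)|r|+C|V|,
\]
and the temperature term gives a bounded contribution to $r$ in $L^\infty$. Since $\|w\|_6\le C|t|^{-1/4}$, the local theory in $L^6$, used on intervals of length $c|t|$, gives $\|w(t)\|_\infty\le C|t|^{-1/2}$. Duhamel's formula on $[2t,t]$, together with \eqref{eq:oseen} and \eqref{eq:r6}, then gives $\|r(t)\|_\infty\le C|t|^{\beta-1/2}$.

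Let $\omega(x)=\min\{|x|,1\}$ and $h(t)=\|\omega r(t)\|_\infty$. Then
\[
\|G\|_\infty\le C|t|^{\beta-1},\qquad\|\omega G\|_\infty\le C|t|^{\beta-1/2}(1+h(t)).
\]
We use $\omega(x)\le\omega(x')+\omega(x-x')$ and the bound on the kernel of $e^{t\Delta}\PP\Div$. For $t_0<t<0$ we obtain
\[
h(t)\le C(t_0)+C\int_{t_0}^t\frac{|s|^{\beta-1/2}}{(t-s)^{1/2}}\big(1+h(s)\big)\dd s
+C\int_{t_0}^t\log\Big(2+\frac1{t-s}\Big)|s|^{\beta-1}\dd s .
\]
As $|s|\ge t-s$, the right-hand side is at most $C'(t_0)+C|t_0|^\beta\sup_{[t_0,t]}h$. Choosing $t_0$ close to $0$, we see that $h$ is bounded. Therefore
\[
|U+V+r|\le C+\frac{C}{|x|+\sqrt{-t}} .
\]
The origin of the moving frame has bounded speed, so \eqref{eq:typeI} also holds in the fixed frame. Rescaling the amplitude of the patch to $1$ gives statement (2). This completes the proof of Theorem \ref{thm:main}. \qed

\section{Appendix}

This section contains the proofs of Lemmas \ref{lem:stab}--\ref{lem:tangent}.

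\begin{proof}[Proof of Lemma \ref{lem:L6}]
Since $u$ and $z$ are divergence-free, $\QQ(u\cdot\nabla z)=\QQ(z\cdot\nabla u)$, and this term has $L^6$ norm at most $C\|\nabla u\|_\infty\|z\|_6$. Moreover $\PP\Div F=\Div\mathcal RF$ for a Calder\'on-Zygmund operator $\mathcal R$. Multiply the equation by $|z|^4z$ and set $I=\int|z|^4|\nabla z|^2\dd x$. The term $u\cdot\nabla z$ disappears, and Young's inequality gives
\[
\frac16\frac{\dd}{\dd t}\|z\|_6^6+\frac I2\le C\big(\|\nabla u\|_\infty\|z\|_6+\|f\|_6\big)\|z\|_6^5+C\|F\|_6^2\|z\|_6^4+C\|z\|_8^8 .
\]
By interpolation and Sobolev's inequality, $\|z\|_8^8\le\|z\|_6^5\|z\|_{18}^3\le C\|z\|_6^5I^{1/2}$. Absorbing $I$ and dividing by $\|z\|_6^4$ gives the result. The computation is justified by regularization.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
(1) Write $Z_n'=(w',\vartheta')$ and $Z_n-Z_n'=(\tilde w,\tilde\vartheta)$, and drop the index $n$. Then
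\begin{gather*}
\partial_t\tilde w-\Delta\tilde w+U\cdot\nabla\tilde w=(2\QQ-\Id)(\tilde w\cdot\nabla U)-\PP\Div(w'\otimes\tilde w+\tilde w\otimes w'+\tilde w\otimes\tilde w)+\PP(\tilde\vartheta\bg)-f,\\
\partial_t\tilde\vartheta+(U+w'+\tilde w)\cdot\nabla\tilde\vartheta=-\tilde w\cdot\nabla(\Theta+\vartheta')-h.
\end{gather*}
For $j\ge2$ let $E_j^2=\sum_{|\alpha|\le j}\big(\|\partial^\alpha\tilde w\|_6^2+\|\partial^\alpha\tilde\vartheta\|_6^2\big)$. Differentiate the equations and perform $L^6$ estimates. The transport terms disappear, since the transporting fields are divergence-free and grow at most linearly. The terms in divergence form are absorbed by the viscosity, as $F$ is in Lemma \ref{lem:L6}. By Moser's product and commutator estimates and the embedding $W^{2,6}\subset W^{1,\infty}$,
\begin{equation}\label{eq:Ek}
\frac{\dd}{\dd t}E_j\le C_j\Big(1+E_2^2+\|\nabla\UU\|_{W^{j,\infty}}+\|Z'\|_{W^{j+1,\infty}}^2\Big)E_j+C_j\|(f,h)\|_{W^{j,6}} .
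\end{equation}
With $Z'=0$, this estimate and the usual iteration give local well-posedness in $\XX$, with continuation as long as $E_2$ is bounded. Statement (1) follows from \eqref{eq:Ek}, first for $j=2$ by a continuity argument and then for all $j$.

(2) Let $\chi_R=\chi(x/R)$. The function $\chi_RZ$ solves \eqref{eq:P} over $\UU$ with errors that tend to $0$ in $C([0,T];\XX)$ as $R\to\infty$. Indeed, $U\cdot\nabla\chi_R$ is bounded with all its derivatives and is supported in $|x|\ge R$, and all terms other than $(\partial_t+U\cdot\nabla)Z$ are continuous on $\XX$. For fixed $R$, replacing $\UU$ by $\UU_n$ produces errors that involve $\UU_n-\UU$ only on the support of $\chi_R$. By interpolation, these tend to $0$ with all derivatives. We apply (1) to $Z_n'=\chi_{R_n}Z$, with $R_n\to\infty$ slowly enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rough}]
(1) The Lebesgue norms of $\theta$ are conserved. Duhamel's formula and \eqref{eq:oseen} give
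\[
\|v(t)\|_\infty\le C+C\int_0^t(t-s)^{-3/4}\|v\|_6\|v\|_\infty\dd s ,
\]
so $v$ is bounded. The same formula then bounds $v$ in $C^{1/2}$, and next in $W^{1,\infty}$. A bounded velocity stays bounded in $H^1$ by the energy method, and the solution can then be continued.

(2) Set $z=v^n-v$ and $\sigma=\theta^n-\theta$. Then $\partial_t\sigma+v\cdot\nabla\sigma=-\Div(\theta^nz)$, so \eqref{eq:neg} gives
\[
\|\sigma(t)\|_{W^{-1,6}}\le C\|\sigma(0)\|_{W^{-1,6}}+C\int_0^t\|z\|_6\dd s .
\]
The field $z$ satisfies the equation of Lemma \ref{lem:L6} with $u=v$ and right-hand side $\PP(\sigma\bg-z\cdot\nabla v)$. By Gr\"onwall's inequality, $\|z\|_6\le C\|\sigma(0)\|_{W^{-1,6}}$ as long as $\|z\|_6\le1$. We conclude by (1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tangent}]
Assume that $\mathcal O\not\subset\mathcal F$. Since $\mathcal O$ is connected, there is a closed ball in $\mathcal O$ that meets $\mathcal F$ and whose center $s_1$ is not in $\mathcal F$. By Ekeland's principle \cite{Ek}, this ball contains a point $s_*\in\mathcal F$ such that, with $r=\|s_*-s_1\|>0$,
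\[
\|s-s_1\|\ge r-\tfrac12\|s-s_*\|\qquad\text{for all }s\in\mathcal F .
\]
Choose a tangent vector $d$ at $s_*$ with $\|d-(s_1-s_*)\|\le r/4$, and take $s=s_*+\eps d+o(\eps)\in\mathcal F$. The left-hand side is at most $r-\frac34\eps r+o(\eps)$, while the right-hand side is at least $r-\frac58\eps r+o(\eps)$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Agrachev, A. Sarychev, Navier-Stokes equations: controllability by means of low modes forcing. \emph{J. Math. Fluid Mech.} 7 (2005).

\bibitem{AB} D. Albritton, T. Barker, On local Type I singularities of the Navier-Stokes equations and Liouville theorems. \emph{J. Math. Fluid Mech.} 21 (2019).

\bibitem{ABC23} D. Albritton, E. Bru\'e, M. Colombo, Gluing non-unique Navier-Stokes solutions. \emph{Ann. PDE} 9 (2023).

\bibitem{ABC26} L. Alp\"oge, T. Buckmaster, M. P. Coiculescu, Finite-time singularity formation for the three-dimensional Euler equations. arXiv:2611.26772.

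\bibitem{BD} L. Backes, D. Dragi\v{c}evi\'c, Periodic approximation of exceptional Lyapunov exponents for semi-invertible operator cocycles. \emph{Ann. Acad. Sci. Fenn. Math.} 44 (2019).

\bibitem{BL} J. Bourgain, D. Li, Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces. \emph{Invent. Math.} 201 (2015).

\bibitem{BP} J. Bourgain, N. Pavlovi\'c, Ill-posedness of the Navier-Stokes equations in a critical space in 3D. \emph{J. Funct. Anal.} 255 (2008).

\bibitem{Cha} D. Chae, Global regularity for the 2D Boussinesq equations with partial viscosity terms. \emph{Adv. Math.} 203 (2006).

\bibitem{CMX} D. Chae, Q. Miao, L. Xue, Global regularity of nondiffusive temperature fronts for the two-dimensional viscous Boussinesq system. \emph{SIAM J. Math. Anal.} 54 (2022).

\bibitem{CW} D. Chae, J. Wolf, Removing discretely self-similar singularities for the 3D Navier-Stokes equations. \emph{Comm. Partial Differential Equations} 42 (2017); arXiv:1610.09464.

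\bibitem{CG} J.-Y. Chemin, I. Gallagher, Large, global solutions to the Navier-Stokes equations, slowly varying in one direction. \emph{Trans. Amer. Math. Soc.} 362 (2010).

\bibitem{CP} M. P. Coiculescu, S. Palasek, Non-uniqueness of smooth solutions of the Navier-Stokes equations from critical data. arXiv:2503.14699.

\bibitem{CC} A. D. D. Craik, W. O. Criminale, Evolution of wavelike disturbances in shear flows: a class of exact solutions of the Navier-Stokes equations. \emph{Proc. Roy. Soc. London A} 406 (1986).

\bibitem{DP1} R. Danchin, M. Paicu, Les th\'eor\`emes de Leray et de Fujita-Kato pour le syst\`eme de Boussinesq partiellement visqueux. \emph{Bull. Soc. Math. France} 136 (2008).

\bibitem{DP2} R. Danchin, M. Paicu, Existence and uniqueness results for the Boussinesq system with data in Lorentz spaces. \emph{Physica D} 237 (2008).

\bibitem{DZ} R. Danchin, X. Zhang, Global persistence of geometrical structures for the Boussinesq equation with no diffusion. \emph{Comm. Partial Differential Equations} 42 (2017).

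\bibitem{Ek} I. Ekeland, On the variational principle. \emph{J. Math. Anal. Appl.} 47 (1974).

\bibitem{EP} T. Ellingsen, E. Palm, Stability of linear flow. \emph{Phys. Fluids} 18 (1975).

\bibitem{FH} B. R. Fabijonas, D. D. Holm, Multi-frequency Craik-Criminale solutions of the Navier-Stokes equations. \emph{J. Fluid Mech.} 506 (2004).

\bibitem{GG1} F. Gancedo, E. Garc\'ia-Ju\'arez, Global regularity for 2D Boussinesq temperature patches with no diffusion. \emph{Ann. PDE} 3 (2017).

\bibitem{GG2} F. Gancedo, E. Garc\'ia-Ju\'arez, Regularity results for viscous 3D Boussinesq temperature fronts. \emph{Comm. Math. Phys.} 376 (2020).

\bibitem{GQ} C. Gonz\'alez-Tokman, A. Quas, A semi-invertible operator Oseledets theorem. \emph{Ergodic Theory Dynam. Systems} 34 (2014).

\bibitem{HL} T. Y. Hou, C. Li, Global well-posedness of the viscous Boussinesq equations. \emph{Discrete Contin. Dyn. Syst.} 12 (2005).

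\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin, V. \v{S}ver\'ak, Liouville theorems for the Navier-Stokes equations and applications. \emph{Acta Math.} 203 (2009).

\bibitem{LLX} O. Lazar, Y. Li, L. Xue, On the regularity of temperature fronts for the 3D viscous Boussinesq system. arXiv preprint, May 2022.

\bibitem{LR} Z. Lei, X. Ren, A simplified proof of finite-time blowup of Navier-Stokes with smooth forcing. arXiv:2611.41379.

\bibitem{MY} Q. Miao, J. Yang, Global regularity of temperature patches for the 3D non-diffusive Boussinesq system with large Prandtl number. arXiv:2607.13803.

\bibitem{NR} V. Nersesyan, M. Rissel, Global controllability of Boussinesq flows by using only a temperature control. arXiv:2404.09903.

\bibitem{OAI} OpenAI, Finite time blowup for Navier-Stokes. Manuscript, September 2026.

\bibitem{Rud} W. Rudin, \emph{Real and Complex Analysis}, 3rd ed. McGraw-Hill, 1987.

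\end{thebibliography}

\end{document}
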